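\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite}

\newtheorem{theorem}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi

\begin{document}

\title[Groups isospectral to almost simple groups]{On finite groups isospectral to almost simple \\ groups of Lie type over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite simple group of type $F_4$, $E_6$, $^2E_6$, $E_7$ or $E_8$, or a classical group of dimension at least $13$ (at least $9$ if it is linear or unitary), over a field that is large in terms of the type. We prove that a finite group whose set of element orders lies between those of $L$ and $\Aut L$ has $L$ as a composition factor, up to interchanging the types $B_n$ and $C_n$. Apart from an explicit linear and unitary exception, it has no other nonabelian composition factors. Also we show that for large $q$, every almost simple group with socle $E_8(q)$ is determined by its set of element orders.
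\end{abstract}

\maketitle

\section{Introduction}

The set of element orders of a finite group $G$ is called its {\em spectrum} and is denoted by $\omega(G)$. Two groups are {\em isospectral} if their spectra coincide. We write $h(G)$ for the number of isomorphism classes of finite groups isospectral to $G$, and call $G$ {\em recognizable} if $h(G)=1$.

For simple groups, the recognition problem has recently been solved \cite{GSV}. With listed exceptions, a group isospectral to a simple group $L$ is almost simple with socle $L$, and the almost simple groups that occur are known; for linear and unitary groups in odd characteristic they were found by Grechkoseeva \cite{Gr}. The hardest step was to exclude a composition factor of Lie type in a different characteristic. Vasil'ev \cite{Vas15} did this for classical groups of large dimension, and the smaller dimensions took ten more years of case analysis (see \cite{GSV} for the history).

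The next problem is the recognition of almost simple groups themselves. There are results on symmetric groups, automorphism groups of sporadic groups, some projective linear groups (see \cite[Section 4]{Survey}) and extensions of the small Ree groups \cite{Ree}. The methods used for simple groups do not carry over directly. Field automorphisms add many edges to the prime graph, and diagonal automorphisms can make $2$ adjacent to all other primes, so that the structure theorem of \cite{Vas05} no longer applies.

In this paper we determine the nonabelian composition factors of the groups isospectral to an arbitrary almost simple group over a large field, provided that its socle is one of the following:
\begin{equation}\label{e:list}
\begin{gathered}
PSL_n^\pm(q),\ n\geqslant 9;\qquad PSp_{2n}(q),\ \Omega_{2n+1}(q),\ n\geqslant 5;\\
P\Omega_{2n}^-(q),\ n\geqslant 6;\qquad P\Omega_{2n}^+(q),\ n\geqslant 7;\\
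F_4(q),\quad E_6(q),\quad {}^2E_6(q),\quad E_7(q),\quad E_8(q).
\end{gathered}
\end{equation}
Here $PSL_n^+=PSL_n$ and $PSL_n^-=PSU_n$, and $\varepsilon\in\{+,-\}$ stands for $\varepsilon1$ in arithmetic expressions. By the {\em type} of a group we mean its series together with the value of $n$. Our hypothesis is weaker than isospectrality, so it covers all almost simple groups with a given socle at once.

\begin{theorem}\label{t:main}
For every type in \eqref{e:list}, there is a number $q_0$ with the following property. Let $L$ be the simple group of this type over a field of order $q>q_0$, and let $H$ be a finite group such that
$$\omega(L)\subseteq\omega(H)\subseteq\omega(\Aut L).$$
Then $H$ has a normal subgroup $K$ such that $H/K$ is almost simple, and the following hold:
\begin{enumerate}
\item the socle $S$ of $H/K$ is isomorphic to $L$, or $q$ is odd and $\{S,L\}=\{PSp_{2n}(q),\Omega_{2n+1}(q)\}$;
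\item $K$ is solvable, unless $L=PSL_n^\varepsilon(q)$ and $(n,q-\varepsilon)$ has at least two odd prime divisors. In the latter case, the prime divisors of the orders of the nonabelian composition factors of $K$ divide $2(n,q-\varepsilon)$.
\end{enumerate}
\end{theorem}

Both exceptions occur. The description of spectra in \cite{But11} shows that for odd $q$, the spectrum of $PSp_{2n}(q)$ lies between those of $\Omega_{2n+1}(q)$ and $SO_{2n+1}(q)$. If $30$ divides $(n,q-1)$ and $n-1$ is not a power of the characteristic, then every maximal element of $\omega(PGL_n(q))$ is a multiple of $30$ by \cite{But08}. So $PGL_n(q)\times Alt_5$ is isospectral to $PGL_n(q)$.

By \cite{MazShi}, a group isospectral to a group with a nontrivial solvable normal subgroup has $h=\infty$. This yields the following dichotomy.

\begin{cor*}
Let $L$ be as in Theorem~$\ref{t:main}$ and not in the exceptional case of {\rm (ii)}, and let $L\leq G\leq\Aut L$. Then either $h(G)=\infty$, or every finite group isospectral to $G$ is almost simple with socle as in {\rm (i)}.
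\end{cor*}

For the type $E_8$ we solve the recognition problem completely over large fields. The simple group itself was treated by Kondrat'ev \cite{Kon}.

\begin{theorem}\label{t:e8}
If $q$ is sufficiently large, then every almost simple group with socle $E_8(q)$ is recognizable.
\end{theorem}

The main new tool is a Diophantine statement (Lemma \ref{l:curve}). It says that cyclotomic values at two large integers can have many large common divisors only if these integers are multiplicatively dependent. This excludes a factor in the wrong characteristic by one argument for all types, and it requires almost no information about $K$.

The proofs do not give an explicit value of $q_0$. We do not treat the types outside \eqref{e:list}, and for types other than $E_8$ we do not decide when $K$ can be nontrivial.

\section{Spectra of groups of Lie type and related lemmas}

We write $\pi(a)$ for the set of prime divisors of $a$, and $\pi(G)$ for $\pi(|G|)$. The largest divisor $c$ of $a$ with $\pi(c)\subseteq\pi(b)$ is denoted by $(a)_b$, and $(a)_{b'}=a/(a)_b$. Distinct primes $r,s$ are {\em adjacent} in $G$ if $rs\in\omega(G)$. A {\em coclique} is a set of pairwise nonadjacent primes of $\pi(G)$.

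Let $e(r,a)$ be the multiplicative order of $a$ modulo a prime $r$, let $\Phi_d$ be the $d$th cyclotomic polynomial, and let $\varphi$ be the Euler function. For $d\geqslant 3$ and $a\geqslant 2$, let $k_d(a)$ be the largest divisor of $\Phi_d(a)$ all of whose prime divisors $r$ have $e(r,a)=d$. Then
\begin{equation}\label{e:size}
a^{\varphi(d)}/4<\Phi_d(a)<4a^{\varphi(d)},\qquad k_d(a)\geqslant\Phi_d(a)/d,
\end{equation}
and $k_d(a)>1$ unless $(a,d)=(2,6)$ (Zsigmondy). For fixed $d\geqslant3$, the largest prime divisor of $\Phi_d(a)$ tends to infinity with $a$ (Siegel, see \cite{ShT}).

Let $X$ be a simple group of Lie type over a field of order $q$ and characteristic $p$, and let $l$ be the rank of the underlying algebraic group. We call $d$ an {\em index} of $X$ if $\Phi_d(q)$ occurs in the order formula for $X$. A quantity is {\em bounded} if it is bounded in terms of the type. Note that $|\Out X|=O(\log q)$, and that every element order of $\Aut X$ divides $|\Out X|\cdot a$ for some $a\in\omega(X)$.

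\begin{lemma}\label{l:tori}
\begin{enumerate}
\item Every element order of $X$ is $O(q^l)$. If $X$ is not a Suzuki or Ree group, then every element order divides $p^sf(q)$, where $p^{s-1}$ is bounded and $f$ is a product of distinct $\Phi_d$, with $d$ indices, such that $\deg f\leqslant l$. Also $k_d(q)\in\omega(X)$ for every index $d\geqslant3$ in this case.
\item Put $y=\sqrt{pq}$ and $\beta=p$ for the Suzuki and Ree groups, and $y=q$ and $\beta=1$ otherwise. There are pairwise coprime squarefree polynomials $g_1,\dots,g_k\in\mathbb Z[Y]$, depending only on the type, whose roots have absolute value $\sqrt\beta$, with the following property. Up to bounded factors, each $g_i(y)$ lies in $\omega(X)$ and $\prod_i g_i(y)$ is the $p'$-part of the exponent of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}]
These are standard properties of maximal tori \cite[Chapter 25]{MT}. The exponent of a maximal torus divides the value at $q$ of the minimal polynomial of the corresponding twisted Weyl group element. If an element has a nontrivial unipotent part, then its semisimple part is central in a connected reductive subgroup that is not a torus, and so has order $O(q^{l-1})$. The $g_i$ are the distinct irreducible factors of the $p'$-part of the order formula, written as a polynomial in $y$.
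\end{proof}

Put $\nu_+(d)=d$. Let $\nu_-(d)$ be $2d$, $d/2$ or $d$ according as $d$ is odd, $d\equiv2\pmod4$, or $4\mid d$. Let $\eta(d)=d/(2,d)$.

\begin{lemma}[\cite{VV05,VV11}]\label{l:adj}
Let $r,s\in\pi(X)\setminus\{p\}$ be distinct, with $d=e(r,q)\geqslant3$ and $d'=e(s,q)\geqslant3$. Then $r$ and $s$ are adjacent in $X$ exactly in the following cases:
\begin{enumerate}
\item for $PSL_n^\varepsilon(q)$: $\nu_\varepsilon(d)+\nu_\varepsilon(d')\leqslant n$, or one of $\nu_\varepsilon(d)$ and $\nu_\varepsilon(d')$ divides the other;
\item for $PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$: $\eta(d)+\eta(d')\leqslant n$, or one of $d/d'$ and $d'/d$ is an odd integer;
\item for $P\Omega^\varepsilon_{2n}(q)$: $2\eta(d)+2\eta(d')\leqslant 2n-1+\varepsilon(-1)^{d+d'}$, or one of $d/d'$ and $d'/d$ is an odd integer, or $\varepsilon=+$, $n$ is even and $\{d,d'\}=\{n/2,n\}$.
\end{enumerate}
\end{lemma}

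We call a prime $r\in\pi(X)\setminus\{p\}$ {\em anisotropic} if it divides the order of no proper parabolic subgroup of $X$.

\begin{lemma}\label{l:cocl}
Let $q$ be large in terms of the type of $X$.
\begin{enumerate}
\item If $X$ has a coclique of size $5$, then $X$ is in \eqref{e:list} or has type $^2G_2$ or $^2F_4$. The group $PSL_2(q)$ has no coclique of size $4$.
\item A coclique containing $p$ has size at most $5$, and at most $4$ unless the type is $E_7$, $E_8$ or $^2G_2$.
\item A coclique of large anisotropic primes has size at most $4$ for $E_8$, at most $3$ for $^2G_2$ and $^2F_4$, and at most $2$ for the other types.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}]
For (i) and (ii), see the tables in \cite{VV05,VV11}. Two large primes dividing the same $g_i(y)$ are adjacent, so for (iii) we count the $g_i$ that occur in no proper Levi subgroup. There is one for a classical group and for $^3D_4$. There are two for $^2B_2$, and three for $^2G_2$ and $^2F_4$. For $G_2$, $F_4$, $E_6$, $^2E_6$, $E_7$ and $E_8$, they have indices $\{3,6\}$, $\{8,12\}$, $\{9,12\}$, $\{12,18\}$, $\{14,18\}$ and $\{15,20,24,30\}$, respectively.
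\end{proof}

In the rest of this section, $L$ is a group from \eqref{e:list} of rank $l$, and $q=p^m$ is large. We attach to $L$ a set $\rho$ of indices. For $PSL_n^\varepsilon(q)$, it consists of the indices $d$ with $\nu_\varepsilon(d)>n/2$. For the symplectic and orthogonal groups, it consists of the indices $d$ with $\eta(d)>n/2$, together with $n/2$ if $n\equiv2\pmod4$. For the exceptional groups it is given in Table \ref{tab}. There $n^*$ is the odd one of $n$ and $n-1$.

\begin{table}[ht]
\caption{}\label{tab}
{\small
\begin{tabular}{|l|l|l|l|}
\hline
$L$&$\rho$&$d,\ d'$&three largest indices\\
\hline
$PSL_n$&&$n,\ n-1$&$n,\ n-1,\ n-2$\\
$PSU_n$&&$\nu_-(n),\ \nu_-(n-1)$&$2n^*,\ 2n^*-4,\ 2n^*-8$\\
$PSp_{2n}$, $\Omega_{2n+1}$&&$2n,\ n^*$&$2n,\ 2n-2,\ 2n-4$\\
$P\Omega^-_{2n}$&&$2n,\ 2n-2$&$2n,\ 2n-2,\ 2n-4$\\
$P\Omega^+_{2n}$&&$2n-2,\ n^*$&$2n-2,\ 2n-4,\ 2n-6$\\
\hline
$F_4$&$3,4,6,8,12$&$8,\ 12$&$12,\ 8,\ 6$\\
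$E_6$&$5,6,8,9,12$&$9,\ 12$&$12,\ 9,\ 8$\\
$^2E_6$&$3,8,10,12,18$&$12,\ 18$&$18,\ 12,\ 10$\\
$E_7$&$5,7,8,9,10,12,14,18$&$7,\ 14$&$18,\ 14,\ 12$\\
$E_8$&as for $E_7$, and $15,20,24,30$&$24,\ 30$&$30,\ 24,\ 20$\\
\hline
\end{tabular}}
\end{table}

\begin{lemma}\label{l:rho}
\begin{enumerate}
\item If $e(r,q)$ and $e(s,q)$ are distinct elements of $\rho$, then $rs\notin\omega(L)$.
\item $|\rho|\geqslant5$, and $\rho$ contains at most one power of $2$ unless $L=F_4(q)$.
\item $\sum_{d\in\rho}\varphi(d)\geqslant 2l+2$.
\item Let $\varphi_2$ be the second largest of the numbers $\varphi(d)$, $d\in\rho$, counted with multiplicity, and let $e_L$ be the sum of $\varphi(d)$ over all indices. Then $\varphi_2\geqslant4$. If $|\rho|\leqslant6$, then $e_L+1<10\varphi_2-5$. If $|\rho|=5$, then $l\leqslant9$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}]
Item (i) follows from Lemma \ref{l:adj} and, for exceptional groups, from \cite{VV11}. Item (ii) is clear. We have $\varphi(d)\geqslant4$ for $d=5$ and $d\geqslant7$. This gives (iii) for linear and unitary groups with $n\geqslant12$, where $|\rho|\geqslant n/2$. It also gives (iii) for the other classical groups with $n\geqslant7$, where $|\rho|\geqslant n/2+1$. The remaining cases are checked directly.

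The types with $|\rho|\leqslant6$ fall into two families. For $PSL_n^\pm$ with $9\leqslant n\leqslant12$, for $B_n$ and $C_n$ with $n=7,8$, and for $D_8$ and $^2D_8$, we have $\varphi_2=6$ and $e_L\leqslant46$. For $B_n$ and $C_n$ with $n=5,6$, and for $D_7$, $^2D_6$, $^2D_7$, $F_4$, $E_6$ and $^2E_6$, we have $\varphi_2=4$ and $e_L\leqslant30$. This gives (iv).
\end{proof}

For an index $d\geqslant3$, put $\kappa_d=(k_d(q))_{m'}$, and let $r_d$ be the largest prime with $e(r_d,p)=dm$. Then $r_d>dm$, so $r_d$ divides $\kappa_d$. Also $r_d\to\infty$ as $q\to\infty$; for bounded $m$ this is Siegel's theorem. The number $\kappa_d$ lies in $\omega(L)$ and is coprime to $|\Out L|$. Hence primes dividing $\kappa_d$ and $\kappa_{d'}$, for distinct $d,d'\in\rho$, are nonadjacent even in $\Aut L$.

\begin{lemma}\label{l:kappa}
We have $\prod_{d\in\rho}k_d(q)/\kappa_d\leqslant m^3q^{1/2}$.
\end{lemma}

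\begin{proof}[{\bf Proof}]
Let a prime $r$ divide both $m$ and $k_d(q)$, and put $e=e(r,p)$. Then $r$ is odd, $r>d$, and $e$ divides $r-1$. Hence
$$(k_d(q))_r\leqslant (m)_r\,\Phi_e(p)\leqslant 4(m)_r\,p^{(r-1)/2}.$$
Each $r$ occurs for only one $d$. It remains to note that $\sum_{r\mid m}(r-1)\leqslant m$ and $4^{|\pi(m)|}\leqslant m^2$.
\end{proof}

\begin{lemma}\label{l:univ}
If an odd prime $t$ is adjacent in $\Aut L$ to $r_d$ for every $d\in\rho$, then $t$ divides $|\Inndiag L:L|$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Suppose not, and take $d,d'\in\rho$ from the third column of Table \ref{tab}. An element of order $t$ outside $\Inndiag L$ is a field automorphism, and its centralizer in $L$ embeds in the group of inner-diagonal automorphisms over the field of order $q^{1/t}$ \cite[Proposition 4.9.1]{GLS}. The order of this centralizer is prime to $r_dr_{d'}$, because $td$ and $td'$ are not indices. So $t$ is adjacent to $r_d$ and $r_{d'}$ already in $L$.

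It follows that $t$ divides the orders of the centralizers in $L$ of elements of orders $r_d$ and $r_{d'}$. Thus $t$ divides both numbers in the relevant pair:
\begin{itemize}
\item $(q^n-\varepsilon^n)/(q-\varepsilon)$ and $q^{n-1}-\varepsilon^{n-1}$ for $PSL_n^\varepsilon(q)$;
\item $q^n+1$ and $q^n-1$ ($n$ odd), or $q^n+1$ and $q(q+1)(q^{n-1}-1)$ ($n$ even), for $PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$;
\item $q^n+1$ and $(q^{n-1}+1)(q-1)$ for $P\Omega^-_{2n}(q)$;
\item $(q^{n-1}+1)(q+1)$ and $q^{n^*}-1$ for $P\Omega_{2n}^+(q)$;
\item $\Phi_9(\varepsilon q)$ and $\Phi_3(\varepsilon q)\Phi_{12}(q)$ for $E_6(q)$ ($\varepsilon=+$) and $^2E_6(q)$ ($\varepsilon=-$);
\item $q^7-1$ and $q^7+1$ for $E_7(q)$;
\item $\Phi_d(q)$ and $\Phi_{d'}(q)$ for $F_4(q)$ and $E_8(q)$.
\end{itemize}
In every case, a common odd prime divisor divides $|\Inndiag L:L|$, a contradiction.
\end{proof}

\section{Common divisors of cyclotomic values}

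We use two classical facts about a smooth projective curve over $\mathbb Q$.
\begin{itemize}
\item Runge's theorem \cite[Section 9.6]{BG}: if a nonconstant rational function takes integer values at infinitely many rational points, then its poles form a single Galois orbit.
\item Quasi-equivalence of heights \cite[Section B.3]{HS}: for rational functions $\psi$ and $x$ with $x$ nonconstant, $\operatorname{ht}\psi(P)/\operatorname{ht}x(P)\to\deg\psi/\deg x$ as $\operatorname{ht}x(P)\to\infty$. Here $\operatorname{ht}$ is the logarithmic height.
\end{itemize}
The proof of the next lemma combines an auxiliary polynomial with the device of intersecting a curve with its reflection. The latter is familiar from the study of torsion points on curves \cite{BS}.

\begin{lemma}\label{l:curve}
Let $f_1,\dots,f_k\in\mathbb Z[X]$ be nonconstant and squarefree, with all roots of absolute value $1$. Let $g_1,\dots,g_k\in\mathbb Z[Y]$ be nonconstant, squarefree and pairwise coprime, with all roots of absolute value $\sqrt\beta$, where $\beta$ is a positive integer. Suppose that along a sequence of pairs $(x,y)$ of positive integers with $x\to\infty$, we have
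$$\frac{\log y}{\log x}\to\lambda>0,\qquad \frac{\log\,(f_i(x),g_i(y))}{\log x}\to\gamma_i,\qquad Q:=\sum_{i=1}^k\frac{\gamma_i^2}{\deg f_i\deg g_i}>2\lambda .$$
Then there are positive integers $a$ and $b$ such that $y^{2a}=\beta^ax^{2b}$ along a subsequence.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $Z_i\subset\mathbb C^2$ be the set of common zeros of $f_i(X)$ and $g_i(Y)$. These sets are disjoint, and $N_i=|Z_i|=\deg f_i\deg g_i$.

We show first that almost all pairs lie on one curve. Fix $\theta$ with $\sqrt{\lambda Q}<\theta<Q$. Let $T$ be large and put $M_i=\lfloor T\gamma_i/N_i\rfloor$. The ideal $(f_i,g_i)^{M_i}$ has codimension $N_iM_i(M_i+1)/2$ in $\mathbb Q[X,Y]$, and the sum of these codimensions is at most $T^2Q/2+O(T)$. There are at least $\theta^2T^2/(2\lambda)$ monomials $X^jY^{j'}$ with $j+\lambda j'\leqslant\theta T$. So for large $T$, a nonzero combination $F$ of these monomials lies in all the ideals. After multiplying $F$ by an integer, we may assume that it lies in the corresponding ideals of $\mathbb Z[X,Y]$.

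Then $F(x,y)$ is divisible by $(f_i(x),g_i(y))^{M_i}$ for every $i$. Since the $g_i$ are coprime, the pairwise common divisors of these numbers are bounded. Therefore either $F(x,y)=0$ or
$$x^{\sum\gamma_iM_i-o(1)}\leqslant|F(x,y)|\leqslant x^{\theta T+o(1)}.$$
As $\sum\gamma_iM_i=TQ+O(1)$, we can fix $T$ so that the second alternative fails for all large $x$.

Passing to a subsequence, we may assume that all pairs lie on a curve $C$ irreducible over $\mathbb Q$. It is absolutely irreducible, since it has infinitely many rational points. Regard $x$ and $y$ as functions on its smooth projective model, of degrees $a$ and $b$. Comparing heights gives $\lambda=b/a$. Apply Runge's theorem to $x+cy$, where the integer $c$ is chosen so that no poles cancel. We see that the poles of $x$ and $y$ form one Galois orbit. Hence their polar divisors are proportional:
\begin{equation}\label{e:poles}
a\,(y)_\infty=b\,(x)_\infty .
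\end{equation}

Let $m_P$ be the multiplicity of $C$ at a point $P$, with $m_P=0$ if $P\notin C$. Let $D_i$ be the greatest common divisor of the zero divisors of the functions $f_i(x)$ and $g_i(y)$. Since $f_i$ and $g_i$ generate the maximal ideal at each point of $Z_i$, we have $\deg D_i=\sum_{P\in Z_i}m_P$. By \eqref{e:poles}, the function $f_i(x)/g_i(y)$ has degree
$$\max(a\deg f_i,\,b\deg g_i)-\deg D_i .$$
On the other hand, the height of its value at our integer point is
$$\bigl(\max(\deg f_i,\,\lambda\deg g_i)-\gamma_i+o(1)\bigr)\log x .$$
Comparing heights again, we obtain $\sum_{P\in Z_i}m_P=a\gamma_i$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{e:neg}
\sum_i\sum_{P\in Z_i}m_P^2\geqslant a^2Q>2ab .
\end{equation}

Take the closure of $C$ in $\mathbb P^1\times\mathbb P^1$ and consider the involution $\iota:(X,Y)\mapsto(1/X,\beta/Y)$. On each $Z_i$ it agrees with complex conjugation. As $C$ is defined over $\mathbb Q$, the curve $\iota C$ also has multiplicity $m_P$ at every $P\in Z_i$. The intersection number of $C$ and $\iota C$ is $2ab$, so \eqref{e:neg} forces $\iota C=C$.

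Thus $\iota$ acts on the smooth model and interchanges the zeros and poles of both $x$ and $y$. Together with \eqref{e:poles}, this shows that $y^a/x^b$ has zero divisor, and so it is a constant $c'$. Applying $\iota$ gives $c'^2=\beta^a$, as required.
\end{proof}

\begin{lemma}\label{l:cross}
Consider a sequence of pairs $(L,S)$ of simple groups of fixed Lie types, over fields of orders $q$ and $u$ and characteristics $p$ and $v$. Suppose that $L$ is in \eqref{e:list} and has rank $l$, that $q\to\infty$, and that $\log u/\log q$ is bounded away from $0$ and $\infty$. If $v\neq p$ and $\omega(S)\subseteq\omega(\Aut L)$, then the part of the exponent of $S$ prime to $pv$ is at most $q^{2l+1+o(1)}$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Take $y$, $\beta$ and $g_i$ for $S$ from Lemma \ref{l:tori}(ii). We pass to subsequences freely. Let $\lambda$, $\pi_i$ and $\delta_i$ be the limits of the logarithms to base $q$ of $y$, $(g_i(y))_p$ and $(g_i(y))_{p'}$, respectively. Then $\delta_i+\pi_i=\lambda\deg g_i$. The $p$-part of the exponent of $\Aut L$ is at most $q^{1+o(1)}$, so $\sum\pi_i\leqslant1$. Suppose that the lemma fails, that is, $\sum\delta_i>2l+1$.

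By Lemma \ref{l:tori}, for every $i$ there is a squarefree product $f_i$ of cyclotomic polynomials, of degree at most $l$, such that $(g_i(y))_{p'}$ divides $f_i(q)$ times a number of size $q^{o(1)}$. We may assume that $f_i$ does not depend on $q$. In the notation of Lemma \ref{l:curve} with $x=q$, we have $\gamma_i\geqslant\delta_i$, and therefore
$$\frac Q\lambda\geqslant\frac1l\sum_i\frac{\delta_i^2}{\delta_i+\pi_i}\geqslant\frac1l\sum_i(\delta_i-\pi_i)>2 .$$
Hence $(y^2/\beta)^a=q^{2b}$ for some pair in the sequence. Since $y^2/\beta$ is $u$ or $u^2$, this contradicts $v\neq p$.
\end{proof}

\section{The main composition factor}

We begin with a version of the structure theorem of \cite{Vas05} that has no hypothesis on the prime $2$.

\begin{lemma}\label{l:struct}
Let $\sigma$ be a coclique of a finite group $H$ with $|\sigma|\geqslant3$. Then some chief factor of $H$ has order divisible by two primes of $\sigma$. Every such factor is a nonabelian simple group $S$. If $K$ is its centralizer in $H$ and $M/K\simeq S$ is the socle of $H/K$, then at most one prime of $\sigma$ divides $|K||H/M|$.
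\end{lemma}

\begin{proof}[{\bf Proof}]
We claim that three distinct primes of $\sigma$ cannot divide, one each, the orders of three distinct factors of a chief series. Let $N/N_0$ be a factor of the series, $R$ a Sylow subgroup of $N/N_0$, and $B$ a solvable subgroup of $H/N$. By the Frattini argument, the normalizer of $R$ in $H/N_0$ has a subgroup mapping onto $B$. A minimal such subgroup $B_0$ is solvable, and so is $B_0R$. Descending the series in this way, we would obtain a solvable subgroup of $H$ of order divisible by all three primes. But solvable groups have no cocliques of size $3$ by \cite{Hig}. The claim follows, and it gives the first assertion. A direct power of a simple group in which two primes are nonadjacent is simple and nonabelian, which gives the second.

Take a chief series through $K$ and $M$. Suppose that a factor $B\neq M/K$ has order divisible by two primes of $\sigma$. Then $B$ is nonabelian simple, and it lies below $K$ because $\Out S$ is solvable. As $\Out B$ is solvable too, the centralizer of $B$ covers $M/K$. So $H$ has a section $B\times S$, and two primes of $\sigma$ are adjacent, which is absurd.

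Thus if two primes of $\sigma$ divide $|K||H/M|$, they occur in two distinct factors, neither of which involves a third prime of $\sigma$. This contradicts the claim.
\end{proof}

The next lemma is a standard application of the Hall--Higman--Shult theorem.

\begin{lemma}\label{l:fix}
Let $M/K=S$ be a simple group of Lie type in characteristic $v$. Let $t\in\pi(K)\setminus\{v\}$, and let $r\in\pi(S)\setminus\pi(K)$ be odd. Then $tr\in\omega(M)$ in each of the following cases:
\begin{enumerate}
\item $r=v$ and $S\not\simeq PSL_2(v)$;
\item $r\neq v$, $r$ is not anisotropic, and either $v\neq2$ or $r$ is not a Fermat prime.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $T$ be a Sylow $t$-subgroup of $K$ and $N=N_M(T)$, so that $M=KN$. In case (i), the group $N$ contains a noncyclic elementary abelian $r$-subgroup. Some nonidentity element of this subgroup has a nontrivial fixed point on $T$.

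In case (ii), choose $x\in N$ of order $r$ whose image lies in a proper parabolic subgroup of $S$, with unipotent radical $U$. Then $[U,x]\neq1$. The preimage of $U$ in $N$ is an $r'$-group, so it has an $x$-invariant Sylow $v$-subgroup $R$. Suppose that $tr\notin\omega(M)$. Then $x$ has no nonzero fixed vectors on $V=T/\Phi(T)$.

By \cite[(36.2)]{Asch}, if an element of odd prime order $r$ acts nontrivially on a $v$-group, with $v\neq 2$ or $r$ not Fermat, then it has a nonzero fixed vector on every faithful module of the semidirect product in coprime characteristic. Hence $[R,x]$ centralizes $V$. The normal subgroup $C_N(V)$ therefore has a nontrivial image in $S$, and so it maps onto $S$. It contains an element of order $r$, which centralizes $T$. This is a contradiction.
\end{proof}

Now we fix a type from \eqref{e:list} and suppose that Theorem \ref{t:main} fails for a sequence of pairs $(L,H)$ with $q=p^m\to\infty$. Until the end of Section 5, we discard finitely many terms and pass to subsequences without comment.

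Apply Lemma \ref{l:struct} to the coclique $\{r_d\mid d\in\rho\}$ to obtain $K$, $M$ and $S=M/K$. At least four of the primes $r_d$ divide $|S|$. Replace two primes $r_d$ and $r_{d'}$ by arbitrary prime divisors of $\kappa_d$ and $\kappa_{d'}$. The result is again a coclique, and it still has two primes in $\pi(S)$. So by Lemma \ref{l:struct}, there is $d_0\in\rho$ such that
\begin{equation}\label{e:d0}
(\kappa_d,\,|K||H/M|)=1\ \text{ and }\ \kappa_d\in\omega(S)\quad\text{for all } d\in\rho\setminus\{d_0\}.
\end{equation}
By \eqref{e:size} and Lemma \ref{l:kappa}, we have $\kappa_d\geqslant q^{\varphi(d)-1/2-o(1)}$.

\begin{lemma}\label{l:lie}
$S$ is a group of Lie type of bounded rank over a field of order $u$, where $\log u/\log q$ is bounded away from $0$ and $\infty$.
\end{lemma}

\begin{proof}[{\bf Proof}]
By \eqref{e:d0}, $S$ has an element of order at least $q$. Its exponent divides that of $\Aut L$, which is at most $q^{e_L+1+o(1)}$. In particular, $S$ is not sporadic. If $S=Alt_N$, then the bound on the exponent gives $N=O(\log q)$. Then all element orders of $S$ are $q^{o(1)}$ by Landau's estimate $\exp O(\sqrt{N\log N})$, a contradiction.

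So $S$ is of Lie type, of rank $l'$ say. Its element orders are at most $u^{O(l')}$. Its exponent is at least $u^{cl'^2}$ for an absolute constant $c>0$; for large $l'$ this is seen from a Levi subgroup of type $A$ and \eqref{e:size}. The lemma follows by comparing these bounds.
\end{proof}

We may now assume that the type of $S$ is fixed. Let $v$ be the characteristic of $S$. Observe that $|H/M|\leqslant|\Out S|=O(\log q)$.

\begin{lemma}\label{l:K}
If $d\in\rho$, then no prime other than $v$ divides both $\kappa_d$ and $|K|$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $t$ be such a prime. Then $d=d_0$. The primes $r_d$ with $d\in\rho\setminus\{d_0\}$ form a coclique $\sigma$ of $S$ of size $|\rho|-1\geqslant4$. They do not divide $|K|$ and are not adjacent to $t$ in $H$. By Lemmas \ref{l:cocl}(i) and \ref{l:fix}, every prime of $\sigma$ is anisotropic in $S$, except possibly for Fermat primes when $v=2$.

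A large Fermat prime does not divide the order of a group of type $^2B_2$ or $^2F_4$, because there $u$ is an odd power of $2$. So Lemma \ref{l:cocl}(iii) shows that $S$ is not a Suzuki or Ree group.

We claim that at most one prime of $\sigma$ is not anisotropic. If $r_d$ is a Fermat prime, then $d$ is a power of $2$. So by Lemma \ref{l:rho}(ii), we may suppose that $L=F_4(q)$ and that each of $r_4$ and $r_8$ divides the order of a proper Levi subgroup of $S$. The center of such a subgroup contains a cyclic group whose order is $u-1$ divided by a bounded number. Hence there is $z\geqslant cu$, with $c>0$ constant, such that each of $r_4$ and $r_8$ divides an element order of $S$ that is a multiple of $z$. In $F_4(q)$, an element order divisible by $r_8$ divides $q^4+1$, while one divisible by $r_4$ has greatest common divisor at most $2$ with $q^4+1$. It follows that $z\leqslant2|\Out L|$, contrary to Lemma \ref{l:lie}.

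Thus $\sigma$ contains at least $|\rho|-2\geqslant3$ anisotropic primes. By Lemma \ref{l:cocl}(iii), we have $S=E_8(u)$ and $|\rho|\leqslant6$. The element orders of $S$ are $O(u^8)$, so \eqref{e:d0} gives $u^8\geqslant q^{\varphi_2-1/2-o(1)}$. The exponent of $S$ is at least $u^{80-o(1)}$, and it is at most $q^{e_L+1+o(1)}$. Therefore $10\varphi_2-5\leqslant e_L+1$, contrary to Lemma \ref{l:rho}(iv).
\end{proof}

\begin{lemma}\label{l:char}
We have $v=p$, and $\kappa_d$ is coprime to $|K|$ for every $d\in\rho$.
\end{lemma}

\begin{proof}[{\bf Proof}]
By Lemma \ref{l:K}, it suffices to prove that $v=p$. Suppose that $v\neq p$. If $d\in\rho$ and $v\nmid\kappa_d$, then $\kappa_d$ is coprime to $|K|$, and so
$$\kappa_d/(\kappa_d,|H/M|)\in\omega(S).$$

Assume first that $v$ divides none of the $\kappa_d$ with $d\in\rho$. By Lemmas \ref{l:rho}(iii) and \ref{l:kappa}, the part of the exponent of $S$ prime to $pv$ is at least $q^{2l+3/2-o(1)}$. This contradicts Lemma \ref{l:cross}.

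Assume now that $v$ divides $\kappa_d$ for some $d\in\rho$. Then $v\geqslant5$. Each of the other numbers $\kappa_{d'}$ has a prime divisor in $\pi(S)$, so $v$ lies in a coclique of $S$ of size $|\rho|$. By Lemma \ref{l:cocl}(ii), we have $|\rho|=5$ and $S$ is $E_7(u)$ or $E_8(u)$. In particular, $l\leqslant9$.

Since $\varphi_2\geqslant4$, the group $S$ has an element of order at least $q^{7/2-o(1)}$. The $v'$-parts of the exponents of $E_7(u)$ and $E_8(u)$ are $u^{48+o(1)}$ and $u^{80+o(1)}$, and their element orders are $O(u^7)$ and $O(u^8)$. So the $v'$-part of the exponent of $S$ is at least $q^{24-o(1)}$, and the part prime to $pv$ is at least $q^{23-o(1)}$. As $2l+1\leqslant19$, this again contradicts Lemma \ref{l:cross}.
\end{proof}

\section{Identification of the factor}

We keep the notation of Section 4 and write $u=p^f$. We identify $S$ by the largest multiplicative orders of $p$ modulo the primes dividing its order. This idea goes back to Artin (see \cite{KLST}). For $X\in\{L,S\}$, put
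$$E(X)=\{e(r,p)\mid r\in\pi(X),\ r\neq p\}.$$

The three largest indices of $L$ lie in $\rho$, except for the index $10$ of $PSU_{10}(q)$. For this group, all the arguments above apply equally to the set obtained from $\rho$ by replacing $5$ with $10$. The factor $S$ is the same, since the two cocliques share four primes. So in all cases, $\kappa_d$ is coprime to $|K|$ for the three largest indices $d$.

\begin{lemma}\label{l:E}
If $d\in\rho$, or $d$ is one of the three largest indices of $L$, then $dm\in E(S)$. If $i\geqslant3$ is an index of $S$, then $if\in E(L)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
By \eqref{e:size} and Lemma \ref{l:lie}, the numbers $k_{dm}(p)$ and $k_{if}(p)$ exceed $|\Out S|$ and $|\Out L|$. The first number divides $\kappa_d$, so it lies in $\omega(H)$ and is coprime to $|K|$. Hence it is not coprime to $|S|$. The second divides the exponent of $S$, and so divides $|\Aut L|$. Hence it is not coprime to $|L|$.
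\end{proof}

\begin{lemma}\label{l:ident}
Either $S\simeq L$, or $\{S,L\}=\{PSp_{2n}(q),\Omega_{2n+1}(q)\}$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $a_1>a_2>a_3$ be the three largest indices of $L$. Every element of $E(L)$ has the form $dm/k$, where $d$ is an index and $k$ is a positive integer. Table \ref{tab} shows that $a_3\geqslant a_1/2$. So the three largest elements of $E(L)$ are $a_1m$, $a_2m$ and $a_3m$, and they lie in $E(S)$ by Lemma \ref{l:E}.

The same lemma shows that $S$ has a coclique of size $5$. Thus $S$ is in \eqref{e:list} or has type $^2G_2$ or $^2F_4$. In the latter case, the largest element of $E(S)$ lies in $E(L)$, and so equals $a_1m$. All other elements of $E(S)$ are then at most $a_1m/2<a_2m$, a contradiction.

So $S$ is in \eqref{e:list}, and by Lemma \ref{l:E}, the three largest elements of $E(S)$ and $E(L)$ coincide. We compare the ratios $a_1:a_2:a_3$ in Table \ref{tab}. Either $S\simeq L$, or both groups belong to one of the following two lists for the same $n$ and the same prime power $w$:
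\begin{gather}
PSU_n(w),\quad PSU_{n+1}(w)\qquad(n\text{ odd});\label{e:U}\\
PSL_n(w^2),\quad P\Omega^-_{2n}(w),\quad PSp_{2n}(w),\quad \Omega_{2n+1}(w),\quad P\Omega^+_{2n+2}(w).\label{e:O}
\end{gather}

Suppose that exactly one of the groups is $PSL_n(w^2)$, so $n\geqslant9$. Let $w=p^c$, and choose an odd $d$ with $(n+1)/2<d<n$. Choose primes $s$ and $s'$ with $e(s,p)=dc$ and $e(s',p)=2dc$. They divide neither $|\Out L|$ nor $|\Out S|$. By Lemma \ref{l:adj}, they are adjacent in the linear group and not in the other group. As $\omega(S)\subseteq\omega(\Aut L)$, the linear group must be $L$. But then $ss'$ divides $\kappa_d$ and $d\in\rho$. So $ss'$ is coprime to $|K||H/M|$, and $ss'\in\omega(S)$, a contradiction.

Thus $u=q$. By Lemma \ref{l:E}, every index $i\geqslant 3$ of $S$ is an index of $L$, and every element of $\rho$ is an index of $S$. The index $\nu_-(n+1)$ then separates the two groups in \eqref{e:U}. In \eqref{e:O}, the index $n+1$ separates $P\Omega^+_{2n+2}(q)$ from the other groups if $n$ is even, and the index $n$ separates $P\Omega^-_{2n}(q)$ from the other groups if $n$ is odd.

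It remains to exclude $\{S,L\}=\{X_1,X_2\}$, where for some even $k\geqslant6$ one of the following holds:
\begin{itemize}
\item $X_1$ is $PSp_{2k}(q)$ or $\Omega_{2k+1}(q)$, and $X_2=P\Omega^-_{2k}(q)$;
\item $X_1=P\Omega^+_{2k}(q)$, and $X_2$ is $PSp_{2k-2}(q)$ or $\Omega_{2k-1}(q)$.
\end{itemize}
Let $(d,d')$ be $(k/2-1,k/2+1)$ if $4$ divides $k$, and $(4,2k-4)$ otherwise. By Lemma \ref{l:adj}, the primes $r_d$ and $r_{d'}$ are adjacent in $X_1$ but not in $X_2$. As above, this forces $L=X_1$ and $S=X_2$, and one of the two primes divides $|K|$.

The prime $r_{k-1}$ does not divide $|K|$, since $k-1\in\rho$. It is not a Fermat prime, since $k-1$ is odd. It divides the order of the stabilizer in $S$ of a totally singular $(k-1)$-subspace. By Lemma \ref{l:fix}, it is adjacent in $H$ to $r_d$ or $r_{d'}$. However, by Lemma \ref{l:adj}, it is adjacent to neither of them in $L$, and hence in $\Aut L$. This contradiction completes the proof.
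\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
Lemma \ref{l:ident} gives (i), because $PSp_{2n}(q)\simeq\Omega_{2n+1}(q)$ for even $q$.

Let $B$ be a nonabelian chief factor of $H$ below $K$, and let $d\in\rho$. Recall that $r_d$ divides $|S|$ and does not divide $|K|$. Suppose that some element of order $r_d$ in $M$ permutes the simple factors of $B$ nontrivially. Then it centralizes a diagonal subgroup isomorphic to one of these factors. Otherwise, the elements of order $r_d$ in $M$ generate a normal subgroup that covers $S$ and normalizes every simple factor of $B$. Since the outer automorphism groups of these factors are solvable, the centralizer of $B$ covers $S$.

In either case, every prime of $\pi(B)$ is adjacent to $r_d$. By Lemma \ref{l:univ}, every odd prime of $\pi(B)$ divides $|\Inndiag L:L|$. There are at least two such primes by Burnside's theorem. So $L=PSL_n^\varepsilon(q)$, and these primes divide $(n,q-\varepsilon)$. This gives (ii).

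Thus the theorem holds for some terms of the chosen sequence, contrary to the choice of the sequence.
\end{proof}

\section{Groups with socle $E_8(q)$}

In this section, $L=E_8(q)$ with $q=p^m$ large. The group $\Out L$ is cyclic of order $m$. For $k\mid m$, let $G_k$ be the extension of $L$ by a field automorphism of order $k$. Shintani descent, in the form of \cite[Lemma 3.2]{Gr}, gives
\begin{equation}\label{e:shin}
\omega(G_k)=\bigcup_{j\mid k}\,j\cdot\omega(E_8(q^{1/j})).
\end{equation}
The indices of $E_8$ are $1,\dots,10$, $12$, $14$, $15$, $18$, $20$, $24$ and $30$. Let $w$ be a prime power and $i\in\{15,20,24,30\}$. An element order of $E_8(w)$ that is divisible by a prime $r$ with $e(r,w)=i$ divides $\Phi_i(w)$.

\begin{lemma}\label{l:e8K}
If $\omega(L)\subseteq\omega(H)\subseteq\omega(\Aut L)$, then $H$ is almost simple with socle $L$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $K$ be as in Theorem \ref{t:main}, and suppose that $K\neq1$. Since $K$ is solvable, $H$ has a chief factor $V=K/K_1$ that is a $t$-group for some prime $t$, and $L$ acts on $V$.

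By \eqref{e:shin}, an element order of $\Aut L$ divisible by $r_{24}$ or $r_{30}$ divides $\Phi_{24}(q)$ or $\Phi_{30}(q)$, respectively. These two numbers are coprime, so $L$ does not centralize $V$. By \cite[Theorem 1.3]{GT}, every element of $L$ has a nonzero fixed vector on every nonzero module in characteristic $p$. As $pr_{30}\notin\omega(\Aut L)$, it follows that $t\neq p$.

We use the following consequence of \cite[Lemma 1]{Maz}. If $L$ has a Frobenius subgroup with kernel a $p$-group and cyclic complement of order $c$, then $tc\in\omega(H)$. In the stabilizer of a point in $SL_n(q)$, a Singer cycle of $GL_{n-1}(q)$ acts on the unipotent radical with kernel of order $(n,q-1)$. This gives a Frobenius subgroup with complement of order $(q^{n-1}-1)_{n'}$. The group $L$ contains a quotient of $SL_9(q)$ by a central $3$-subgroup, and so it also contains $SL_7(q)$. Thus we may take $c=(q^8-1)_{3'}$ or $c=(q^6-1)_3$.

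Let $t\neq3$ and $c=(q^8-1)_{3'}$. Write $tc=jb$, where $j\mid m$ and $b\in\omega(E_8(q^{1/j}))$. Then $r_4r_8$ divides $b$, and $q^{1/j}$ has orders $4j$ and $8j$ modulo these primes. Since $8j$ is an index, $j$ is $1$ or $3$. If $j=3$, then $b$ divides $\Phi_{24}(q^{1/3})$, which is prime to $r_4$. So $j=1$.

By Lemma \ref{l:tori}(i), the number $tc$ divides $\Phi_4(q)\Phi_8(q)g(q)$, where $g$ is $X^2-1$, $\Phi_3$ or $\Phi_6$. Hence $t\,(q^2-1)_{3'}$ divides $g(q)$. This is impossible for $g=X^2-1$, because $t\neq3$. It is impossible for the other two polynomials, because then $g(q)$ is coprime to $(q^2-1)_{3'}>1$.

Let $t=3$ and $c=(q^6-1)_3$. For any power $w$ of $p$, Lemma \ref{l:tori}(i) shows that a $3$-element of $E_8(w)$ has order at most $\max(9,3(w^2-1)_3)=(w^6-1)_3$. By \eqref{e:shin}, a $3$-element of $\Aut L$ has order at most $c$. So $3c\notin\omega(\Aut L)$, which is the final contradiction.
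\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:e8}}]
By Lemma \ref{l:e8K}, it suffices to show that $\omega(G_k)\neq\omega(G_{k'})$ for distinct divisors $k$ and $k'$ of $m$. We may assume that some power $j$ of a prime $t$ divides $k$ but not $k'$.

If $t=2$, put $i=15$. Otherwise, choose $i\in\{20,24,30\}$ so that $t\nmid i$ and $t\nmid\Phi_i(q)$. This is possible: take $i=20$ for $t=3$, $i=24$ for $t=5$, and one of $24$ and $30$ for $t\geqslant7$. In all cases, $t$ divides neither $i$ nor $\Phi_i(q)$. By Fermat's little theorem, $t\nmid\Phi_i(q^{1/j'})$ for every power $j'$ of $t$ dividing $m$.

Let $r$ be a prime with $e(r,p)=im/j$. Then $r\neq t$ and $r>(m)_{t'}$, so $r\nmid m$. By \eqref{e:shin}, we have $jr\in\omega(G_k)$.

Suppose that $jr\in\omega(G_{k'})$. Then $jr=j'b$, where $j'\mid k'$ and $b\in\omega(E_8(q^{1/j'}))$. Since $(j')_t<j$, the number $b$ is divisible by $tr$. Also $e(r,q^{1/j'})=i\,(j')_{t'}$, and this number is an index of $E_8$. By the choice of $i$, it follows that $(j')_{t'}=1$. Then $b$ divides $\Phi_i(q^{1/j'})$, which is prime to $t$. This contradiction completes the proof.
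\end{proof}

\end{document}
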